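\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Cay}{\mathit{Cay}}
\newcommand{\calT}{\mathcal T}
\newcommand{\calN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Tarski number $5$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan gave explicit presentations of groups whose smallest paradoxical decompositions have five pieces. We prove her theorem, under a weaker hypothesis, by Gaussian elimination in the Cayley graph of a finite $p$-group. The proof uses no $L^2$-Betti numbers, cost or random forests.
\end{abstract}
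\maketitle

\section{Introduction}

We begin with the decompositions whose pieces are to be counted.

\begin{Definition}
A \emph{paradoxical decomposition} of a group $G$ with $m+n$ pieces consists of pairwise disjoint sets $U_1,\dots,U_m,V_1,\dots,V_n\subseteq G$ and elements $g_1,\dots,g_m,h_1,\dots,h_n\in G$ satisfying
\[
g_1U_1\cup\dots\cup g_mU_m=G=h_1V_1\cup\dots\cup h_nV_n.
\]
The \emph{Tarski number} $\calT(G)$ is the least number of pieces in such a decomposition.
\end{Definition}

The groups that have a paradoxical decomposition are exactly the non-amenable ones \cite{Wa}. Their Tarski numbers are at least $4$, and J\'onsson and Dekker showed that the value $4$ is taken precisely by the groups with a non-abelian free subgroup (see \cite[Theorem~5.8.38]{Sa}).

Golan \cite{Go} proved that $5$ is a Tarski number as well; the result also appears in her paper with Ershov and Sapir \cite{EGS}. Her groups are obtained from the free group of rank $3$ by killing a $p^{n_i}$-th power of the $i$-th element of the commutator subgroup, where $\sum_i p^{-n_i}\le 1/2$. The proof bounds the first $L^2$-Betti number of a quotient from below \cite[Theorem~B.1]{EGS} and passes to cost by Gaboriau's inequality \cite{Ga}. It then uses Thom's invariant random spanning forest \cite{Th} to verify the condition in Hall's marriage theorem.

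We replace these three inputs by a dimension count over $\mathbb F_p$ and an average over a finite group. In the Cayley graph of a finite $p$-quotient $P$, the relators span a space of dimension at most $|P|$. So row reduction selects at most $|P|$ edges, and a suitable translate of these tells us which edges to delete in order to obtain the forest needed for Hall's condition. This proves Golan's theorem whenever $\sum_i p^{-n_i}\le 1$ (Theorem~\ref{main}). We quote only Hall's theorem and the theorem of J\'onsson and Dekker. The criterion of \cite{Go,EGS} for arbitrary groups of large cost is bypassed, not reproved.

Several ingredients are borrowed. Lemma~\ref{hall}, and the idea of checking its hypothesis by counting the edges of a forest, come from \cite{EGS,Go}; forests were used earlier for isoperimetric estimates by Lyons, Pichot and Vassout \cite{LPV}. Lemma~\ref{dim} is a form of Schlage-Puchta's $p$-deficiency estimate \cite{SP}. The averaging step is a finite counterpart of the trace computation in \cite[\S2]{LPV}, and is akin to the uncertainty principle for finite groups \cite{Me,GGI}. Our contribution is the direct passage from the dimension estimate to the forest in Proposition~\ref{forest}.

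\section{Presentations with Tarski number $5$}

Hall's theorem \cite{Ha} states that a possibly infinite family of finite sets has a system of distinct representatives if, for every $k$, any $k$ of its members together contain at least $k$ elements. It has the following standard consequence.

\begin{Lemma}\label{hall}
Let $H$ be a quotient of a group $G$, and let $S_1,S_2\subseteq H$ be finite. If $|AS_1\cup BS_2|\ge |A|+|B|$ for all finite $A,B\subseteq H$, then $\calT(G)\le |S_1|+|S_2|$.
\end{Lemma}

\begin{proof}
Apply Hall's theorem to the sets $hS_j$, indexed by $(h,j)\in H\times\{1,2\}$. We obtain elements $s(h,j)\in S_j$ such that the products $h\,s(h,j)$ are all distinct. Hence the sets
\[
U_{j,s}=\{(hs)^{-1}: h\in H,\ s(h,j)=s\}\qquad (j=1,2,\ s\in S_j)
\]
are pairwise disjoint. Since $h^{-1}=s(hs)^{-1}$, we have $H=\bigcup_{s\in S_j}sU_{j,s}$ for each $j$. Now take the preimages of the pieces in $G$, and any lifts of the elements $s$.
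\end{proof}

Let $F$ be the free group on $a,b,c$ and let $p$ be a prime. Fix elements $r_1,r_2,\ldots\in F$ and powers $q_i=p^{n_i}$ with $\sum_i 1/q_i\le 1$, and put $R=\{r_1^{q_1},r_2^{q_2},\dots\}$. Let $\calN$ be the set of normal subgroups of $F$ that contain $R$ and have finite $p$-power index; it is closed under finite intersections. Put
\[
K=\bigcap_{N\in\calN}N,\qquad H=F/K.
\]
Thus $H$ is a quotient of $\la a,b,c\mid R\ra$.

For a quotient $P$ of $F$, the graph $\Cay(P)$ has vertex set $P$ and edge set $P\times\{a,b,c\}$, with the edge $(g,x)$ running from $g$ to $gx$. Loops and multiple edges are allowed, and paths may cross edges in either direction.

Suppose that $P=F/N$ with $N\in\calN$, and let $V=\mathbb F_p^{P\times\{b,c\}}$, on which $P$ acts by left translation. The \emph{vector} of a path in $\Cay(P)$ is the element of $V$ that records, modulo $p$, the signed number of times the path crosses each $b$-edge and each $c$-edge. For $w\in N$, let $[w]$ be the vector of the closed path that starts at $1$ and reads $w$. The path that starts at $g$ and reads $w$ then has vector $g[w]$, and
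\begin{equation}\label{rules}
[vw]=[v]+[w],\qquad [fwf^{-1}]=f[w]\qquad (v,w\in N,\ f\in F).
\end{equation}

\begin{Lemma}\label{dim}
There is a $P$-invariant subspace $Z\subseteq V$ with $\dim Z\le |P|$ that contains $[w]$ for every $w\in K$.
\end{Lemma}

\begin{proof}
Let $Z$ be spanned by all translates of the vectors $[r_i^{q_i}]$. By \eqref{rules}, the map $w\mapsto[w]+Z$ is a homomorphism from $N$ to the finite $p$-group $V/Z$, and its kernel is normal in $F$. This kernel contains $R$, so it belongs to $\calN$ and therefore contains $K$.

The order of $r_i$ in $P$ divides $q_i$. If it is smaller than $q_i$, then $r_i^{q_i/p}\in N$ and $[r_i^{q_i}]=p\,[r_i^{q_i/p}]=0$. If it equals $q_i$, then $[r_i^{q_i}]$ has at most $|P|/q_i$ translates, since it is fixed by $r_i$. Hence $\dim Z\le\sum_i |P|/q_i\le |P|$.
\end{proof}

\begin{Proposition}\label{forest}
If $a$ has infinite order in $H$, then all finite sets $A,B\subseteq H$ satisfy
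\[
\bigl|A\{1,a\}\cup B\{1,b,c\}\bigr|\ge |A|+|B|.
\]
\end{Proposition}

\begin{proof}
Choose $N\in\calN$ such that $B$ maps injectively to $P=F/N$. Let $\bar B$ be its image, and let $Z$ be as in Lemma~\ref{dim}. Row reduction of a basis of $Z$ gives a set $D\subseteq P\times\{b,c\}$ of $\dim Z\le|P|$ pivot coordinates, so that
\begin{equation}\label{pivot}
\text{the only vector of $Z$ that vanishes on $D$ is $0$.}
\end{equation}
As $Z$ is invariant, every translate $gD$ also has this property. Each edge of $D$ is carried into $\bar B\times\{b,c\}$ by exactly $|B|$ elements of $P$, so
\[
\frac1{|P|}\sum_{g\in P}\bigl|gD\cap(\bar B\times\{b,c\})\bigr|=\frac{|D|\,|B|}{|P|}\le |B|.
\]
After translating $D$, we may therefore assume that it contains at most $|B|$ of the $2|B|$ edges in $\bar B\times\{b,c\}$.

Let $\Lambda$ be the subgraph of $\Cay(H)$ on the vertex set $A\{1,a\}\cup B\{1,b,c\}$ formed by the edges in $A\times\{a\}$ and those edges in $B\times\{b,c\}$ whose images lie outside $D$. It has at least $|A|+|B|$ edges. A finite forest has at least as many vertices as edges, so it suffices to show that $\Lambda$ is a forest.

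Suppose that $\gamma$ is a closed path in $\Lambda$ of positive length that uses no edge twice. Its label $w$ lies in $K$, so its image in $\Cay(P)$ has vector $g[w]\in Z$ for some $g\in P$. This image avoids $D$, so its vector is $0$ by \eqref{pivot}. But $B\times\{b,c\}$ maps injectively to $P\times\{b,c\}$, so any $b$-edge or $c$-edge of $\gamma$ would give a coordinate equal to $\pm1$. Thus $\gamma$ uses only $a$-edges. Since it does not backtrack, $w=a^n$ with $n\ne0$, contrary to the assumption on $a$.
\end{proof}

\begin{Theorem}\label{main}
Let $F$ be the free group on $a,b,c$, and let $r_1,r_2,\dots$ list the elements of $[F,F]$. Let $p$ be a prime and let $n_1,n_2,\dots$ be integers with $\sum_i p^{-n_i}\le 1$. Then the group
\[
G=\la a,b,c\mid r_1^{p^{n_1}},r_2^{p^{n_2}},\dots\ra
\]
has Tarski number $5$.
\end{Theorem}

\begin{proof}
Define $H$ from these relators as above. For every $k$, the homomorphism $F\to\mathbb Z/p^k\mathbb Z$ with $a\mapsto1$ and $b,c\mapsto0$ kills $R\subseteq[F,F]$, so it factors through $H$. Hence $a$ has infinite order in $H$. Proposition~\ref{forest} and Lemma~\ref{hall} now give $\calT(G)\le5$.

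Every commutator in $G$ is the image of some $r_i$ and so has finite order. Therefore $G$ has no non-abelian free subgroup, and $\calT(G)>4$ by the theorem of J\'onsson and Dekker.
\end{proof}

\begin{Remark}
The same argument recovers the existence of groups with Tarski number $6$, proved in \cite{EGS}. Let the $r_i$ list all of $F$, and let vectors record the $a$-edges too; the proof of Lemma~\ref{dim} is unchanged. Given finite $A,B\subseteq H$, put $C=A\cup B$ and choose $P$ into which $C$ injects. Consider the $|A|+|B|+|C|$ edges in $(A\times\{a\})\cup(C\times\{b\})\cup(B\times\{c\})$. By averaging, some translate of $D$ contains the images of at most $|C|$ of them, and by \eqref{pivot} the others form a forest. So $|A\{1,a,b\}\cup B\{1,b,c\}|\ge|A|+|B|$, and $\calT(G)\le6$. Equality holds because non-amenable torsion groups have Tarski number at least $6$ \cite{CGH}.
\end{Remark}

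\end{document}
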